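# A natural boundary dichotomy for power series with multiplicative coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f:\mathbb N\to\mathbb C$ be any multiplicative function whose series $\sum f(n)z^n$ has finite positive radius of convergence. We prove that either the circle of convergence is a natural boundary, or $f(n)=n^s\psi(n)$ with $s\in\mathbb C$ and $\psi$ periodic. The dichotomy persists when the coefficients are changed arbitrarily on a set of density zero. This strengthens the theorems of Bézivin and of Bell, Bruin and Coons, which assume that the series is algebraic or $D$-finite.

## 1. Introduction

A function $f:\mathbb N\to\mathbb C$ is *multiplicative* if $f(1)=1$ and $f(mn)=f(m)f(n)$ for coprime $m,n$.

### Previous results

Sárközy [Sá] classified the multiplicative functions with rational generating series. Bézivin [Bé] treated algebraic series, and $D$-finite series with real or nonvanishing coefficients. Bell, Bruin and Coons completed this classification.

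**Theorem** ([BBC, Theorems 1.5 and 1.6]). *Let $f$ be multiplicative and not eventually zero. If $\sum f(n)z^n$ is $D$-finite, then $f(n)=n^k\psi(n)$ with $k\in\mathbb Z$ and $\psi$ periodic and multiplicative. If the series is algebraic, the same holds with $k\ge0$, over any field of characteristic zero.*

Later work has treated other kinds of functional equation. Konieczny, Lemańczyk and Müllner [KLM] classified multiplicative automatic sequences, and Bell and Smertnig [BS] classified Mahler series with multiplicative coefficients.

Without a functional equation, natural boundaries were known under assumptions on the values of $f$. The theorems of Pólya–Carlson and Szegő require integer coefficients with radius $1$, or finitely many distinct coefficients. Lucht and Tuttas [LT], Lucht [Lu] and Petrushov [P1, P2] treat classes of multiplicative functions defined by further hypotheses on their values.

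### New results

We assume no functional equation and nothing about the values of $f$.

**Theorem 1.** *Let $f:\mathbb N\to\mathbb C$ be multiplicative, and let $a_n=f(n)$ for all $n$ outside a set $Z$ of natural density zero. Suppose that $F(z)=\sum_{n\ge1}a_nz^n$ has radius of convergence $0<R<\infty$ and continues analytically to a neighbourhood of some point $z_0$ with $|z_0|=R$. Then $R=1$, and there are $s\in\mathbb C$ and a periodic multiplicative function $\psi$ such that*
$$f(n)=n^s\psi(n)\qquad\text{for every }n\ge1. \tag{1}$$
*Moreover, $\limsup|a_n-f(n)|^{1/n}<1$.*

Conversely, if (1) holds, then $\sum f(n)z^n$ is a finite linear combination of polylogarithms $\operatorname{Li}_{-s}(\zeta z)$, with $\zeta$ a root of unity. It therefore has only finitely many singular points on the unit circle.

Thus the case $Z=\varnothing$ determines exactly which multiplicative functions give a natural boundary. For example, every completely multiplicative $f$ with $|f|=1$ does, except $f(n)=n^{it}$. The case where $f$ is supported on $\{1\}$ is Fabry's gap theorem. The assumption $R<\infty$ is needed, as $\sum_j z^{2^j}/(2^j)!$ shows.

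**Corollary 2.** *Let $f$ be multiplicative and not of the form (1). Suppose that $F=\sum f(n)z^n$ has radius of convergence $0<R<\infty$.*

1. *If $U$ is any disc centred on $|z|=R$, then $F$ satisfies no nontrivial polynomial equation or linear differential equation with coefficients meromorphic in $U$.*
2. *$F$ satisfies no equation $P(z,F,F')=0$ with $P$ a nonzero polynomial.*

Section 8 proves this and also deduces the theorems of [BBC] from Theorem 1.

### Method and notation

The one deep input is Tao's theorem on two-point correlations [T], which concerns bounded functions. The main difficulty is that $f$ has no a priori bounds or moments. Two elementary lemmas deal with this. Lemma 4 shows that nearby coefficients of a continuable series are often comparable, which determines the typical size of $f$. Lemma 9 removes all atypical values, however large, while preserving a gap in the spectrum. We then obtain exact periodicity by an argument on the profinite integers.

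We write $e(\theta)=e^{2\pi i\theta}$ and $b_M(n)=2^{-M}\binom Mn$. The letter $p$ denotes a prime.

## 2. Coefficients of a continuable series

In this section $\varphi(z)=\sum_{n\ge1}c_nz^n$ is any series that is holomorphic in the unit disc and continues to a neighbourhood of $1$. Put $c_0=0$. The first lemma is the classical estimate for Euler means.

**Lemma 3.** *There are $C>0$ and $0<\delta\le1$ such that*
$$\Big|\sum_n b_M(n)c_nw^n\Big|\le Ce^{-\delta M}\qquad(M\ge0,\ |w-1|\le\delta).$$

*Proof.* Let $\Gamma$ be a circle with centre $1/3$ and radius slightly larger than $2/3$, so that $\varphi$ is holomorphic on and inside $\Gamma$. The sum equals
$$\frac1{2\pi i}\oint_\Gamma \varphi(z)\Big(\frac{1+w/z}{2}\Big)^M\frac{dz}z .$$
On $\Gamma$ we have $|1+1/z|<2$, and the claim follows by compactness. ∎

**Lemma 4.** *Let $0<\beta\le1$. There are $\varepsilon\in(0,1)$ and $K\in\mathbb N$ such that the following hold for every sufficiently large $N$ with $|c_N|\ge e^{-\varepsilon N}$.*

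*(i) At least $\varepsilon N$ integers $n\le2N$ satisfy $b_{2N}(n)|c_n|\ge e^{-\beta N}$.*

*(ii) For at least $\varepsilon N/4$ integers $n\le 2N$ there is $k\in[1,K]$ with $c_nc_{n+k}\neq0$ and $\big|\log|c_{n+k}/c_n|\big|\le K$.*

*Proof.* We may assume $\delta\le\beta$ in Lemma 3. Put
$$M=2N,\qquad d=\lceil\varepsilon N\rceil,\qquad \Lambda=e^{\delta N/10},\qquad y_n=b_M(n)c_n\quad(0\le n\le M).$$
Fix $\varepsilon$ so small that, for large $N$, each of
$$C(2/\delta)^d,\qquad (M+1)\frac{(2M)^{d-1}}{(d-1)!},\qquad (M+1)e^{\varepsilon N}$$
is at most $\Lambda$. Since $b_M(N)\ge1/(M+1)$, we have $|y_N|\ge\Lambda^{-1}$.

Lemma 3 and Cauchy's estimate at $w=1$ give $|\sum_ny_n\binom nj|\le Ce^{-\delta M}\delta^{-j}$. A polynomial $P$ of degree less than $d$ equals $\sum_{j<d}\Delta^jP(0)\binom xj$, and $|\Delta^jP(0)|\le2^j\max_{0\le n\le M}|P(n)|$. As $e^{-\delta M}=\Lambda^{-20}$, it follows that
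$$\Big|\sum_ny_nP(n)\Big|\le\Lambda^{-19}\max_{0\le n\le M}|P(n)|. \tag{2}$$

Let $S$ be a set of indices of the $d$ largest $|y_n|$. Let $\ell_m$ $(m\in S)$ be the Lagrange basis polynomials for the nodes $S$. The denominator of $\ell_m$ has modulus at least $i!\,(d-1-i)!\ge(d-1)!/2^{d-1}$ for some $i$. Hence $\sum_{n=0}^M|\ell_m(n)|\le\Lambda$. By (2), the numbers
$$r_m=\sum_ny_n\ell_m(n)=y_m+\sum_{n\notin S}y_n\ell_m(n)$$
satisfy $|r_m|\le\Lambda^{-18}$. Taking $m$ with $|y_m|$ maximal gives $\Lambda^{-1}\le\Lambda^{-18}+\Lambda\min_S|y_n|$. So $\min_S|y_n|\ge\Lambda^{-3}$ for large $N$, which proves (i).

Now put $y'_m=y_m-r_m$ for $m\in S$, and $y_n'=y_n$ for $n\notin S$. Then $\frac12|y_n|\le|y'_n|\le2|y_n|$ for all $n$, and $\sum y'_nP(n)=0$ whenever $\deg P<d$.

The vectors with this last property are exactly $\big((-1)^nb_M(n)Y(n)\big)_{0\le n\le M}$, with $Y$ a polynomial of degree at most $M-d$. Indeed, these vectors have the property because $M$th differences annihilate polynomials of degree less than $M$, and the dimensions agree. We obtain a nonzero polynomial $Y$ with
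$$\deg Y\le M-d,\qquad \tfrac12|c_n|\le|Y(n)|\le2|c_n|\quad(0\le n\le M). \tag{3}$$

Let $\zeta$ run over the zeros of $Y$, with multiplicity. For a parameter $T$, call an integer $n\in[0,M]$ *tame* if

- no $\zeta$ has real part in $[n-\frac12,n+\frac12)$;
- $\sum_\zeta(1+|n-\zeta|^2)^{-1}\le T$;
- some real $x_n$ with $|x_n-n|\le\frac14$ satisfies $\big|\sum_\zeta\operatorname{Re}\frac1{x_n-\zeta}\big|\le T$.

At least $d+1$ integers satisfy the first condition. The second fails for $O(M/T)$ integers, by summing over $n$.

The third also fails for $O(M/T)$ integers. To see this, note that $\operatorname{Re}\frac1{x-\zeta}=\mathrm{p.v.}\int\frac{d\omega_\zeta(t)}{x-t}$, where $\omega_\zeta$ is the Poisson probability measure of $\zeta$, or a point mass if $\zeta$ is real. Then apply the Kolmogorov–Loomis inequality: the Hilbert transform of a measure of mass at most $M$ exceeds $T$ in modulus on a set of length $O(M/T)$.

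Choose $T$, depending only on $\varepsilon$, so that there are at least $\varepsilon N/2$ tame integers. At most $\varepsilon N/8$ gaps between consecutive ones exceed $16/\varepsilon$. So at least $\varepsilon N/4$ consecutive pairs $n<n'$ have $n'-n\le16/\varepsilon$.

For such a pair and $m\in\{n,n'\}$ we have $|m-\zeta|\ge\frac12$ and $|x_n-\zeta|\ge\frac14$. Therefore
$$\log\Big|\frac{m-\zeta}{x_n-\zeta}\Big|=(m-x_n)\operatorname{Re}\frac1{x_n-\zeta}+O_\varepsilon\Big(\frac1{1+|n-\zeta|^2}\Big).$$
Summing over $\zeta$ gives $\log|Y(n')/Y(n)|=O_\varepsilon(1)$. Together with (3), this proves (ii). ∎

## 3. The radius of convergence

From now until the end of Section 7 we assume the hypotheses of Theorem 1. Section 2 applies to $c_n=a_nz_0^n$. Since $\limsup|c_n|^{1/n}=1$, the condition $|c_N|\ge e^{-\varepsilon N}$ holds for arbitrarily large $N$.

**Proposition 5.** *We have $R=1$. Moreover, for some $K\in\mathbb N$, the set*
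$$\mathcal A=\big\{n:\ f(n)f(n+k)\ne0\text{ and }\big|\log|f(n+k)/f(n)|\big|\le K\text{ for some }1\le k\le K\big\}$$
*has positive lower density.*

*Proof.* Suppose $R<1$. Choose $\rho>1/R$ with $\kappa=R\sqrt\rho<1$. Then $a_n\ll\rho^n$. Apply Lemma 4 with $\beta$ so small that $e^{-\beta}>((1+\kappa)/2)^2$. Choose $y$ with $\prod_{p\le y}(1-p^{-1}+p^{-2})<\varepsilon/4$.

All but at most $\varepsilon N/2+o(N)$ integers $n\le2N$ can be written as $n=pm$ with $p\le y$, $p\nmid m$ and $m,n\notin Z$. For these $n$ we have $a_n=f(p)a_m\ll\rho^{n/2}$, so
$$b_{2N}(n)|c_n|\ll b_{2N}(n)\kappa^n\le((1+\kappa)/2)^{2N}.$$
This contradicts Lemma 4(i). Hence $R\ge1$.

Now apply Lemma 4 with $\beta=1$, and call $N$ *good* if $|c_N|\ge e^{-\varepsilon N}$. For large good $N$, at least $\varepsilon N$ integers $n\le2N$ satisfy
$$|a_n|\ge(eR^2)^{-N}. \tag{4}$$
In particular, the support of $f$ has positive upper density. So infinitely many primes $p$ have a power $q>1$ with $f(q)\neq0$. Fix such $p$ and $q$ with $p\ge8/\varepsilon^2$.

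For every sufficiently large good $N$, some $n\le 2N$ satisfying (4) also has $n>\varepsilon N/2$, $p\nmid n$ and $n,qn\notin Z$. Indeed, these conditions exclude at most $3\varepsilon N/4+o(N)$ integers. Then $N'=qn$ satisfies
$$q\varepsilon N/2\le N'\le2qN,\qquad |a_{N'}|\ge|f(q)|(eR^2)^{-N}.$$
Letting $N\to\infty$ gives $1/R\ge(eR^2)^{-2/(q\varepsilon)}$. Since $q$ can be arbitrarily large, $R=1$.

Keep $q$ fixed. Since $N'\ge4N/\varepsilon$ and $|c_{N'}|\ge|f(q)|e^{-N}$, the integer $N'$ is again good when $N$ is large. By iteration, every interval $[x/(4q),x/2]$ with $x$ large contains a good $N$. Apply Lemma 4(ii) to this $N$ and discard the $o(N)$ integers within distance $K$ of $Z$. This gives $|\mathcal A\cap[1,x]|\gg x$. ∎

## 4. The modulus of $f$

For $x\le\infty$ put $\|g\|_x=\big(\sum_{p\le x}|g(p)|^2/p\big)^{1/2}$. For functions bounded by $1$ we have
$$\|g_1g_2-g_1'g_2'\|_x\le\|g_1-g_1'\|_x+\|g_2-g_2'\|_x .$$

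We use the following form of [T, Theorem 1.3]. It is obtained by taking $\omega=x$ there, writing $n=Lm+b$, and using $|z-w|^2\le2(1-\operatorname{Re}z\bar w)$ for $|z|,|w|\le1$.

**Tao's theorem.** *Given $L,b,k\in\mathbb N$ and $c>0$, there is an integer $A$ with the following property. Suppose that $x\ge A$, that $g$ is multiplicative with $|g|\le1$, and that*
$$\Big|\sum_{n\le x,\ n\equiv b\ (L)}\frac{g(n+k)\overline{g(n)}}n\Big|\ge c\log x .$$
*Then there are a Dirichlet character $\chi_x$ and a real number $t_x$ such that*
$$\chi_x\text{ has modulus at most }A,\qquad|t_x|\le Ax,\qquad\|g-\chi_xn^{it_x}\|_x\le A. \tag{5}$$

The next lemma removes the dependence on $x$. Arguments of this kind are due to Elliott; see also [K].

**Lemma 6.** *Let $|g|\le1$, and suppose that (5) can be satisfied for every $x\ge A$. Then $\|g-\chi n^{it}\|_\infty\ll_A1$ for some $t\ll_A1$ and some $\chi$ among the $\chi_x$.*

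*Proof.* We use the standard estimate
$$\|1-n^{it}\|_x^2=2\log\log x-2\log|\zeta(1+1/\log x+it)|+O(1)$$
and the Vinogradov–Korobov bound $\zeta(\sigma+it)\ll|t|^{-1}+\log^{2/3}(|t|+2)$ for $\sigma\ge1$. They show that, for $x$ large in terms of $B$,
$$\|1-n^{it}\|_x\le B\ \text{ and }\ |t|\le x^3\quad\Longrightarrow\quad t\ll_B1/\log x. \tag{6}$$

Let $x_j=x_0^{2^j}$ with $x_0$ large in terms of $A$, and write $t_j=t_{x_j}$ and $\chi_j=\chi_{x_j}$. Then $\|\chi_jn^{it_j}-\chi_{j+1}n^{it_{j+1}}\|_{x_j}\le2A$. Raising both functions to the power $A!$ removes the characters at all primes $p>A$. So (6) gives $t_{j+1}-t_j\ll_A1/\log x_j$.

Hence $t_j\to t$, with $t\ll_A1$ and $t-t_j\ll_A1/\log x_j$. Since $\sum_{p\le x}(\log p)^2/p\ll(\log x)^2$, we get $\|g-\chi_jn^{it}\|_{x_j}\ll_A1$. Finally, some character occurs as $\chi_j$ infinitely often. ∎

By (6), $\|1-n^{it}\|_\infty$ is finite only for $t=0$.

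The following proof uses the characteristic-function method from the theory of finitely distributed additive functions (cf. [E]).

**Proposition 7.** *There is $\sigma\in\mathbb R$ such that*
$$\sum_p\frac1p\min\Big(1,\big(|f(p)|p^{-\sigma}-1\big)^2\Big)<\infty .$$

*Proof.* For real $\xi$ let $g_\xi(n)=|f(n)|^{i\xi}$ if $f(n)\ne0$, and $g_\xi(n)=0$ otherwise. These functions are multiplicative, $g_\xi g_{\xi'}=g_{\xi+\xi'}$, and $\overline{g_\xi}=g_{-\xi}$. Put
$$C_x(\xi)=\frac1{\log x}\sum_{k=1}^K\sum_{n\le x}\frac{g_\xi(n+k)\overline{g_\xi(n)}}n .$$
The integral
$$\int_{-1/K}^{1/K}K(1-K|\xi|)e^{i\xi v}\,d\xi=\Big(\frac{\sin(v/2K)}{v/2K}\Big)^2$$
is nonnegative, and is at least $\frac12$ for $|v|\le K$. So Proposition 5 gives $\int_{-1/K}^{1/K}K(1-K|\xi|)C_x(\xi)\,d\xi\gg1$ for all large $x$. Also $|C_x|\le2K$. Hence there is $c>0$ such that
$$\Xi_x=\{\xi\in[-1,1]:|C_x(\xi)|\ge c\}$$
has measure at least $c$ for all large $x$. By Tao's theorem, $g_\xi$ satisfies (5) for every $\xi\in\Xi_x$, with $A$ independent of $x$ and $\xi$.

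Let $J=\lceil4/c\rceil$ and $m=J!\,A!$, and take any $\xi\in[-1,1]$. The sets $\Xi_x+j\xi/m$, for $0\le j\le J$, lie in $[-2,2]$ and have total measure greater than $4$. So two of them meet. Thus $j\xi/m=\xi_1-\xi_2$ for some $1\le j\le J$ and $\xi_1,\xi_2\in\Xi_x$, and
$$g_\xi=(g_{\xi_1}\overline{g_{\xi_2}})^{m/j}.$$
The exponent is divisible by $A!$. Therefore $g_\xi$ satisfies (5) with the trivial character and a larger constant, uniformly for $|\xi|\le 1$ and large $x$.

Lemma 6 now gives a bounded function $\tau:[-1,1]\to\mathbb R$ with $\|g_\xi-n^{i\tau(\xi)}\|_\infty\ll1$ uniformly. By the remark after that lemma, $\tau(\xi+\xi')=\tau(\xi)+\tau(\xi')$ whenever all three terms are defined. Being bounded, $\tau$ is linear: $\tau(\xi)=\sigma\xi$.

Integrate $\|g_\xi-n^{i\sigma\xi}\|_\infty^2$ over $[-1,1]$. The result is finite. A prime with $f(p)=0$ contributes $2/p$. Any other prime, with $v=\log(|f(p)|p^{-\sigma})$, contributes
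$$\frac4p\Big(1-\frac{\sin v}v\Big)\gg\frac{\min(1,(e^v-1)^2)}p .\qquad∎$$

Multiplying $a_n$ and $f(n)$ by $n$ replaces $F$ by $zF'$. This preserves the hypotheses of Theorem 1 and gives an equivalent conclusion. **We therefore assume from now on that $\sigma\ge2$.**

## 5. Approximation by periodic functions

Let $\widehat{\mathbb Z}=\prod_p\mathbb Z_p$, with Haar probability measure $\mu$. We identify periodic functions on $\mathbb Z$ with locally constant functions on $\widehat{\mathbb Z}$, and likewise for sets. The density of a periodic set equals its measure.

A periodic function is a finite sum $H=\sum_{r\in\mathbb Q/\mathbb Z}\widehat H(r)e_r$, where $e_r(n)=e(rn)$. Its *spectrum* is the set $\{r:\widehat H(r)\neq0\}$.

### The limit function

This construction is a version of the Erdős–Wintner argument. Let $g$ be multiplicative, let $\chi$ be a Dirichlet character modulo $q$, and suppose that
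$$\sum_p\frac1p\min\big(1,|g(p)-\chi(p)|^2\big)<\infty. \tag{7}$$
Factor $\chi=\prod_{p\mid q}\chi_p$ into characters of prime power modulus, viewed as characters of $\mathbb Z_p^\times$. Put $\chi_p=1$ for $p\nmid q$. The function $\tilde\chi(n)=\prod_p\chi_p(np^{-v_p(n)})$ is completely multiplicative and has modulus $1$. Define $g_p$ on $\mathbb Z_p\setminus\{0\}$ by
$$g_p(p^jv)=\frac{g(p^j)}{\tilde\chi(p^j)}\,\chi_p(v)\qquad(j\ge0,\ v\in\mathbb Z_p^\times).$$
Then
$$g(n)=\prod_pg_p(n)\quad(n\in\mathbb N),\qquad g_p(vx)=\chi_p(v)g_p(x)\quad(v\in\mathbb Z_p^\times). \tag{8}$$

Call $p$ *exceptional* if $p\mid q$ or $|g(p)-\chi(p)|>\frac12$. Put $\lambda_p=0$ for exceptional $p$. For other $p$, let $\lambda_p$ be the principal logarithm of $g(p)/\chi(p)$. Then $|\lambda_p|\le1$, and (7) gives
$$\sum_{p\text{ exceptional}}\frac1p<\infty,\qquad\sum_p\frac{|\lambda_p|^2}p<\infty .$$
For $y\ge q$ and $x=(x_p)\in\widehat{\mathbb Z}$ set
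$$\alpha(y)=\sum_{p\le y}\frac{\lambda_p}p,\qquad G_y(x)=e^{-\alpha(y)}\prod_{p\le y}g_p(x_p),\qquad T_y(x)=\prod_{p>y}g_p(x_p)e^{-\lambda_p/p}.$$
Note that $e^{-\alpha(y)}\ll\log y$ for $y\ge2$.

**Lemma 8.** *(a) The product $T_y$ converges almost everywhere, and $T_y\to1$ almost everywhere as $y\to\infty$. The function $G=G_yT_y$ is independent of $y$ and is not almost everywhere zero.*

*(b) For every $\varepsilon\in(0,1)$ there is a periodic $P$ such that $\mu(|G-P|>\varepsilon)<\varepsilon$ and, for all large $X$,*
$$\#\{n\le X:|e^{-\alpha(X)}g(n)-P(n)|>\varepsilon\}<\varepsilon X .$$

*Proof.* (a) By Borel–Cantelli, almost every $x$ is divisible by only finitely many exceptional primes and only finitely many squares of primes. For such $x$ and large $p$, the $p$th factor of $T_y(x)$ is $\exp(\lambda_p(1_{p\mid x}-1/p))$. These exponents are independent, have mean zero and have summable variances. So their sum converges almost surely.

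For large $y$, the independent functions $G_y$ and $T_y$ are each nonzero with positive probability. Hence so is $G$.

(b) For $n\le X$ and $X\ge y$ we have $e^{-\alpha(X)}g(n)=G_y(n)T_{y,X}(n)$, where $T_{y,X}$ is the part of the product $T_y$ with $p\le X$. Unless $n$ is divisible by an exceptional prime $p>y$, or by $p^2$ with $p>y$, we have
$$T_{y,X}(n)=\exp\sum_{y<p\le X}\lambda_p\Big(1_{p\mid n}-\frac1p\Big).$$
By the Turán–Kubilius inequality [E, Chapter 4], the mean square of this exponent over $n\le X$ is $O(\sum_{p>y}|\lambda_p|^2/p)$.

Choose $B\ge1$ with $\mu(|G|>B-1)<\varepsilon/10$. Then choose $y$ so large that

- $\mu(|G-G_y|>\varepsilon)<\varepsilon/10$, and
- for every $X\ge y$, all but $\varepsilon X/10$ integers $n\le X$ satisfy $|T_{y,X}(n)-1|\le\varepsilon/B$.

Finally choose $j$ so that $W=\bigcup_{p\le y}p^j\widehat{\mathbb Z}$ has measure less than $\varepsilon/10$.

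Let $P=0$ on $W$ and $P=G_y$ elsewhere. This function is periodic, and $\mu(|G-P|>\varepsilon)<\varepsilon/5$. So the periodic set $W\cup\{|P|>B\}$ has density less than $2\varepsilon/5$. Outside that set, $|e^{-\alpha(X)}g(n)-P(n)|\le B|T_{y,X}(n)-1|$. The claim follows. ∎

### Removing atypical values

The function $G$ need not be integrable, and Lemma 8 says nothing about the size of $g$ on the excluded set. We deal with both problems by means of a multiplier.

**Lemma 9.** *Let $0<\gamma<\frac12$, and let $E\subset\mathbb Z$ have period $L$. There is an $L$-periodic function $Q:\mathbb Z\to[0,1]$, with spectrum in $[-\gamma,\gamma]$, such that*
$$Q=0\text{ on }E,\qquad\int(1-Q)\,d\mu\le\mu(E)/\gamma .$$

*Proof.* Let $D=\lceil\gamma L\rceil$, and consider the span of $e_{j/L}$, $0\le j<D$, in $L^2(\mu)$. The functions in it that vanish on $E$ form a subspace of dimension $D'\ge D-\mu(E)L$. Choose an orthonormal basis $v_1,\dots,v_D$ of the span whose first $D'$ members span this subspace.

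The function $\sum_{i\le D}|v_i|^2$ does not depend on the orthonormal basis, so it is identically $D$. Hence $Q=D^{-1}\sum_{i\le D'}|v_i|^2$ takes values in $[0,1]$. It vanishes on $E$, and its frequencies are $j/L$ with $|j|\le D-1<\gamma L$. Its mean is $D'/D\ge1-\mu(E)/\gamma$. ∎

Write $z_0=e(-\theta_0)$. Fix $\gamma=\delta/(8\pi)$, with $\delta$ from Lemma 3. Let $I_j\subset\mathbb R/\mathbb Z$ be the open arc with centre $\theta_0$ and radius $j\gamma$. The *multiplier of $E$* will mean a function $Q$ given by Lemma 9 with this $\gamma$.

Let $S_M$ be the number of heads in $M$ tosses of a fair coin. Since $\Pr(S_{M+1}>n)-\Pr(S_M>n)=\frac12b_M(n)$, we have
$$w_N(n):=\Pr(S_{2N}>n)=\frac12\sum_{0\le M<2N}b_M(n).$$
This weight lies in $[0,1]$ and vanishes for $n\ge2N$. Also
$$\sum_{n\ge1}|w_N(n)-1_{n\le N}|\le\mathbb E|S_{2N}-N|+1\ll\sqrt N .$$
Summing Lemma 3 over $M$ gives
$$\sum_nw_N(n)a_ne(-n\theta)=O(1)\qquad\text{uniformly for }N\ge1,\ \theta\in I_4. \tag{9}$$

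**Proposition 10.** *Suppose that $f(n)=n^su(n)g(n)$, where $\operatorname{Re}s=\sigma$, $|u|=1$, and $g$ is a multiplicative function satisfying (7). Let $G$ be the limit function of $g$. For every $\eta>0$ there is a periodic $H$ with $\mu(|H-G|>\eta)<\eta$ and*
$$\limsup_{N\to\infty}\frac1N\int_{I_2}\Big|\sum_{n\le N}(n/N)^su(n)H(n)e(-n\theta)\Big|^2d\theta\le\eta. \tag{10}$$

*Proof.* Since $G$ is finite almost everywhere, there is $\eta_1>0$ such that
$$0\le Q\le1,\quad\int(1-Q)\,d\mu\le2\eta_1/\gamma\quad\Longrightarrow\quad\mu\big((1-Q)|G|>\eta/2\big)<\eta/2 .$$
Choose $B\ge1$ with $\mu(|G|>B-1)<\eta_1$. Let $0<\varepsilon<\min(1,\eta_1,\eta/2)$, and take $P$ from Lemma 8(b).

The periodic set $\{|P|>B\}$ has density less than $2\eta_1$. Let $Q_1$ be its multiplier, and put $H=Q_1P$. Then $|H|\le B$. Also $|H-G|\le|P-G|+(1-Q_1)|G|$, so $\mu(|H-G|>\eta)<\eta$.

For large $N$ write $g^*=e^{-\alpha(2N)}g$. Consider the integers $n\in[1,2N]$ with $n\in Z$ or $|g^*(n)-P(n)|>\varepsilon$, and extend this set with period $2N$. It has density less than $2\varepsilon$. Let $Q_2$ be its multiplier. On $[1,2N]$ we have
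$$|Q_1Q_2g^*-H|\le\varepsilon+B(1-Q_2). \tag{11}$$
Define
$$h_n=N^{-s}e^{-\alpha(2N)}\,w_N(n)Q_1(n)Q_2(n)\,a_n .$$
Since $Q_2$ vanishes on $Z\cap[1,2N]$, we also have
$$h_n=w_N(n)(n/N)^su(n)Q_1(n)Q_2(n)g^*(n).$$
By (11) and the properties of $w_N$,
$$\sum_n\big|h_n-1_{n\le N}(n/N)^su(n)H(n)\big|^2\ll_\sigma\big(\varepsilon^2+B^2\varepsilon/\gamma\big)N+B^2\sqrt N. \tag{12}$$

The function $Q_1$ does not depend on $N$. So $Q_1Q_2$ is a sum of $O(N)$ exponentials, with frequencies in $[-2\gamma,2\gamma]$ and coefficients of modulus at most $1$. By (9), uniformly for $\theta\in I_2$,
$$\sum_nh_ne(-n\theta)\ll N^{1-\sigma}\log N=o(1).$$
By (12) and Parseval's identity, the left side of (10) is therefore $O_\sigma(\varepsilon^2+B^2\varepsilon/\gamma)$. Since $B$ does not depend on $\varepsilon$, this is at most $\eta$ when $\varepsilon$ is small enough. ∎

## 6. The argument of $f$

**Proposition 11.** *There are $s\in\mathbb C$ with $\operatorname{Re}s=\sigma$ and a Dirichlet character $\chi$ such that $g(n)=f(n)n^{-s}$ satisfies (7).*

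*Proof.* Define a multiplicative function $u$ by $u(p^j)=f(p^j)/|f(p^j)|$, with $u(p^j)=1$ when $f(p^j)=0$. Then $|u|=1$ and $f=u|f|$. By Proposition 7, the function $|f(n)|n^{-\sigma}$ satisfies (7) with the trivial character. Let $G$ be its limit function, and choose $c>0$ with $\mu(|G|>2c)>2c$.

Fix a real trigonometric polynomial $\Phi(\theta)=\sum_{|k|\le J}\phi_ke(k\theta)$ with $\Phi\le1_{I_2}$ and $\phi_0>0$. Apply Proposition 10 with $s=\sigma$, taking $\eta\le c$ so small that $2\eta(2\sigma+1)\le\phi_0c^3/2$. The resulting $H$ satisfies $\int|H|^2d\mu\ge c^3$. Put
$$\Psi(n)=\phi_0|H(n)|^2+2\operatorname{Re}\sum_{k=1}^J\phi_kH(n+k)\overline{H(n)}\,u(n+k)\overline{u(n)} .$$
Replace $1_{I_2}$ by $\Phi$ in (10) and expand the square. The integral becomes $\sum_{n\le N}(n/N)^{2\sigma}\Psi(n)+O(1)$. Hence $\sum_{n\le N}n^{2\sigma}\Psi(n)\le2\eta N^{2\sigma+1}$ for all large $N$. By partial summation,
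$$\sum_{n\le x}\frac{\Psi(n)}n\le2\eta(2\sigma+1)\log x+O(1)\le\tfrac12\phi_0c^3\log x+O(1).$$
The term $\phi_0|H(n)|^2$ alone contributes at least $\phi_0c^3\log x+O(1)$.

Split the remaining terms into residue classes modulo a period $L$ of $H$. It follows that for every large $x$ there are $1\le k\le J$ and $1\le b\le L$ with
$$\Big|\sum_{n\le x,\ n\equiv b\ (L)}\frac{u(n+k)\overline{u(n)}}n\Big|\gg\log x .$$
Tao's theorem and Lemma 6 give $\chi$ and $t$ with $\|u-\chi n^{it}\|_\infty<\infty$. Put $s=\sigma+it$. Then
$$|f(p)p^{-s}-\chi(p)|\le\big||f(p)|p^{-\sigma}-1\big|+|u(p)-\chi(p)p^{it}|,$$
and (7) follows from Proposition 7. ∎

## 7. Exact periodicity

Let $g(n)=f(n)n^{-s}$ be as in Proposition 11. Let $g_p,G_y,T_y,G$ be the associated functions from Section 5.

Let $\mathcal V_0$ be the space of periodic functions whose spectrum misses $I_2$. Let $\mathcal V$ be its closure under convergence in measure on $\widehat{\mathbb Z}$. Both are vector spaces invariant under all translations of $\widehat{\mathbb Z}$. If $H\in\mathcal V_0$ and $Q$ is a multiplier, then the spectrum of $QH$ misses $I_1$.

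**Lemma 12.** *$G\in\mathcal V$.*

*Proof.* Take $H$ from Proposition 10 with $u=1$. Comparing Fourier coefficients shows that, as $N\to\infty$,
$$\frac1N\Big|\sum_{n\le N}(n/N)^sH(n)e(-n\theta)\Big|^2d\theta\ \longrightarrow\ \frac1{2\sigma+1}\sum_r|\widehat H(r)|^2\delta_r$$
weakly, where $\delta_r$ is the point mass at $r$. Since $I_2$ is open, (10) gives $\sum_{r\in I_2}|\widehat H(r)|^2\le(2\sigma+1)\eta$. Delete these frequencies from $H$ and let $\eta\to0$. ∎

**Lemma 13.** *Let $V\in\mathcal V$.*

*(a) If $V$ vanishes almost everywhere outside $L\widehat{\mathbb Z}$ for some integer $L>1/\gamma$, then $V=0$ almost everywhere.*

*(b) If $r\in I_1$ is rational, then $\mu(|V-e_r|>\frac14)\ge\gamma/2$.*

*Proof.* (a) Choose $H\in\mathcal V_0$ with $\mu(|H-V|>\varepsilon)<\varepsilon$. The periodic set $\{x\notin L\widehat{\mathbb Z}:|H(x)|>\varepsilon\}$ has density less than $\varepsilon$. Let $Q$ be its multiplier. Write $QH=H_1+H_2$ with $H_1=QH\,1_{L\widehat{\mathbb Z}}$, so that $|H_2|\le\varepsilon$.

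The function $\widehat{H_1}$ has period $1/L$, and it equals $-\widehat{H_2}$ on $I_1$, an arc of length greater than $1/L$. By Parseval's identity,
$$\int|H_1|^2d\mu\le L\int|H_2|^2d\mu\le L\varepsilon^2 .$$
As $\varepsilon\to0$, we thus have $QH\to0$, $Q\to1$ and $H\to V$, all in measure. Hence $V=0$.

(b) Suppose not. Then there is $H\in\mathcal V_0$ for which $\{|H-e_r|>\frac12\}$ has density less than $\gamma$. The multiplier $Q$ of this set has positive mean. This gives the contradiction
$$0=\operatorname{Re}\widehat{QH}(r)=\int Q\operatorname{Re}(H\overline{e_r})\,d\mu\ge\tfrac12\int Q\,d\mu>0 .\qquad∎$$

**Proof of Theorem 1.** We proved $R=1$ in Proposition 5.

*Step 1: each $g_p$ is periodic.* Let $\nu=v_p(q)$, where $q$ is the modulus of $\chi$, and choose $j$ with $p^j>1/\gamma$. Take $t\in p^{j+\nu}\mathbb Z_p$, regarded as an element of $\widehat{\mathbb Z}$ whose other coordinates are zero.

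If $x_p\notin p^j\mathbb Z_p$, then $1+t/x_p\in1+p^{\nu+1}\mathbb Z_p$, so $g_p(x_p+t)=g_p(x_p)$ by (8). Thus $G(\cdot+t)-G$ lies in $\mathcal V$ and vanishes outside $p^j\widehat{\mathbb Z}$. By Lemma 13(a), it is zero almost everywhere.

Now $G$ is the product of $g_p(x_p)$ and a function of the other coordinates that is not almost everywhere zero. Therefore $g_p(x_p+t)=g_p(x_p)$ for almost all $x_p$. Since $g_p$ is locally constant away from $0$, this holds for all $x_p\ne0,-t$. So $g_p(x_p)$ depends only on $x_p$ modulo $p^{j+\nu}$, and we define $g_p(0)$ accordingly. In particular, every $G_y$ is periodic.

*Step 2: for large $y$, the spectrum of $G_y$ misses $I_1$.* Let $y$ be so large that $\mu(|T_y-1|>\frac14)<\gamma/2$. Let $L$ be a period of $G_y$. Let $t_m\in\widehat{\mathbb Z}$ have coordinate $m$ at each $p\le y$ and coordinate $0$ at each $p>y$. For $r$ in the spectrum of $G_y$,
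$$\frac1L\sum_{m=0}^{L-1}e(-rm)\,G(x+t_m)=\widehat{G_y}(r)\,e_r(x)\,T_y(x).$$
Hence $e_rT_y\in\mathcal V$. Lemma 13(b) gives $r\notin I_1$.

*Step 3: the periods are bounded.* By (8), replacing $x$ by $vx$ with $v\in\widehat{\mathbb Z}^\times$ multiplies $G_y$ by a nonzero constant. So if the spectrum of $G_y$ contains one reduced fraction with denominator $m$, it contains all of them.

By inclusion–exclusion, $I_1$ contains $2\gamma\varphi(m)+O(2^{\omega(m)})$ such fractions, where $\varphi$ is Euler's function and $\omega(m)$ counts the prime divisors of $m$. This number is positive for $m>m_0(\gamma)$. By Step 2, $G_y$ has period $L_0=m_0!$ for all large $y$.

Given $n$, take such a $y$ with $y\ge n+L_0$. By (8),
$$g(n+L_0)=e^{\alpha(y)}G_y(n+L_0)=e^{\alpha(y)}G_y(n)=g(n).$$
This proves (1) with $\psi=g$.

*Step 4: the altered coefficients.* By (1), the series $\sum f(n)z^n$ has only finitely many singular points on the unit circle. So $\sum(a_n-f(n))z^n$ is holomorphic in the unit disc and near some point of its boundary. Its coefficients are supported on $Z$, which has density zero. By Lemma 4(i), applied after a rotation, its radius of convergence cannot equal $1$. Hence the radius exceeds $1$. ∎

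## 8. Consequences

**Proof of Corollary 2.** By Theorem 1, it suffices to show that any such equation gives a regular point of $F$ on $|z|=R$.

For part 1, choose a point of the circle in $U$ at which the coefficients are holomorphic and the leading coefficient is nonzero. In the algebraic case, use the minimal polynomial and also avoid the zeros of its discriminant. Every solution is holomorphic near this point.

For part 2 we use Painlevé's theorem on first-order equations (see [I, Chapter XIII]). It states that, outside a finite set of points depending only on $P$, the singularities of a solution are at worst algebraic. So near a generic point of the circle, $F$ is given by a convergent Puiseux series. It is then regular at the neighbouring points of the circle. ∎

**Deduction of the theorems of Bell, Bruin and Coons.** Let $F=\sum f(n)z^n$ be a $D$-finite formal series, with $f$ multiplicative and not eventually zero. Then $\sum_{i=0}^rP_i(n)f(n+i)=0$ for large $n$, where the $P_i$ are polynomials, $r\ge1$ and $P_0P_r\ne0$. Thus $m(n)=\max_{0\le i<r}|f(n+i)|$ is positive for large $n$, and
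$$n^{-C}\le m(n+1)/m(n)\le n^C .$$

Fix distinct primes $p_0,\dots,p_{r-1}$. Every large $n$ is within $O(1)$ of an $n'$ such that $p_i$ divides $n'+i$ exactly once, for each $i$. Hence
$$\max_{n\le x}|f(n)|\le x^{O(1)}\max_{n\le2x/3}|f(n)|,$$
which gives $R\ge1$.

There are also arbitrarily large $n_1<n_2\le n_1+2r$ with $|f(n_1)f(n_2)|\ge e^{-O(n_1\log n_1)}$. Their greatest common divisor is bounded, and their least common multiple $\ell$ satisfies $\ell\gg n_1^2$. The identity $f(\ell)f(\gcd(n_1,n_2))=f(n_1)f(n_2)$ gives $|f(\ell)|\ge e^{-o(\ell)}$. So $R=1$.

Corollary 2 now gives $f(n)=n^s\psi(n)$. If $q$ is a period of $\psi$, then $f(1+qn)=(1+qn)^s$ also satisfies a nontrivial linear recurrence with polynomial coefficients. This is a relation
$$\sum_i\tilde P_i(x)(1+qx+qi)^s=0$$
for large integers $x$. After division by $x^s$ the left side is meromorphic at infinity, so the relation holds identically. Continuing it around one branch point shows that $s\in\mathbb Z$.

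If $F$ is algebraic, then $s\ge0$. Otherwise repeated application of $z\,d/dz$ would show that $\sum\psi(n)z^n/n=-\sum_r\widehat\psi(r)\log(1-e(r)z)$ is algebraic, which is false.

Finally, over any field of characteristic zero, the values of $f$ and the coefficients of the equation generate a countable subfield. This subfield embeds in $\mathbb C$, so the general case follows from the complex one.
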